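\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fq}{\mathfrak q}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\can}{can}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title{Birationally rigid hypersurfaces via B\'ezout's theorem}
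\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of de Fernex's theorem that a smooth
hypersurface of degree $N\ge 4$ in $\PP^N$ is birationally superrigid.
A maximal singularity is excluded by differentiating one member of the
linear system and applying B\'ezout's theorem twice. The argument is the
same for every $N$. It uses no vanishing theorem, multiplier ideal, or
inversion of adjunction.
\end{abstract}

\maketitle

\section{Introduction}

The minimal model program turns a uniruled variety into a Mori fiber
space, and in general it can do so in many ways. At the opposite extreme
are the birationally superrigid Fano varieties, whose only birational maps
to Mori fiber spaces are isomorphisms. This paper gives a short proof of
the following theorem, conjectured by Pukhlikov \cite{Pu2} and proved by
de Fernex \cite{dF1,dF2}.

\begin{thmA}
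Let $X\subset\PP^N$ be a smooth complex hypersurface of degree $N$. If
$N\ge4$, then $X$ is birationally superrigid.
\end{thmA}

In particular, $X$ is not rational, and all its birational self-maps are
biregular.

Iskovskikh and Manin \cite{IM} settled the case $N=4$, following ideas of
Fano. Further small values of $N$ were treated in \cite{Pu1,Che}, all
$N\le12$ in \cite{dFEM1}, and general hypersurfaces in \cite{Pu2}. The
argument of \cite{dF1}, based on arc spaces, has a gap, and \cite{dF2}
replaces it with a different one for $N\ge7$.

The simplest earlier proof known to us is that of Zhuang \cite{Zh}, as
presented by Koll\'ar \cite{Ko}; an account covering all $N$ is in
\cite[Section~3]{dF3}. After the Noether--Fano inequality, it uses
Pukhlikov's multiplicity bounds in codimensions one and two, inversion of
adjunction, Corti's inequality between multiplicity and log canonical
threshold, Nadel's vanishing theorem, and a colength estimate obtained from
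the semicontinuity of log canonical thresholds under degeneration to
monomial ideals. This gives the theorem for $N\ge6$. The cases $N=4$ and
$N=5$ are handled separately.

\medskip

From that list we keep only the Noether--Fano inequality and the
multiplicity bound in codimension one. Both have short proofs, which we
include. The other ingredients are replaced by B\'ezout's theorem and one
elementary local statement, and no value of $N$ needs separate treatment.

The local statement says that a divisorial valuation centered at a smooth
point has ``weights'' which behave like those of a monomial valuation. We
write $k_E$ for the discrepancy of a prime divisor $E$ over a smooth
variety.

\begin{thmB}
Let $X$ be a smooth variety of dimension $n$, let $E$ be a prime divisor
over $X$ whose center is a point $P$, and let $x_1,\dots,x_n$ be a regular
system of parameters of $(R,\fm)=(\cO_{X,P},\fm_P)$. After permuting the
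$x_i$, one can find positive integers $a_1,\dots,a_n$ with the following
properties.
\begin{enumerate}
\item[(i)] $a_1+\dots+a_n\le k_E+1$.
\item[(ii)] $\val_E(\theta h)\ge\val_E(h)-a_1$ for every $h\in R$ and every
vector field $\theta$ regular at $P$.
\item[(iii)] If $1\le m\le n$ and the ideal
$\fq=(h_1,\dots,h_m,x_{m+1},\dots,x_n)\subset R$ is $\fm$-primary, then
$$
\dim_\CC R/\fq\ \ge\ \frac{\val_E(h_1)\cdots\val_E(h_m)}{a_1\cdots a_m}.
$$
\end{enumerate}
\end{thmB}

Here is how it is used. Suppose that a movable linear system of degree $r$
on the hypersurface has a maximal singularity $E$. By Pukhlikov's bound, a
member of the system has multiplicity at most $r$ outside a finite set.
Hence its derivatives of order at most $r$ have finitely many common zeros,
while by (ii) they still vanish to high order along $E$. We cut the
intersection of two members down to dimension zero in two ways: by
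hyperplanes alone, and by these derivatives and one hyperplane. Each time,
B\'ezout's theorem and (iii) bound a product of weights from below. The two
bounds together contradict (i).

Several of these ideas have precedents. Parts (i) and (iii) are close to
the inequalities of Corti \cite{Co2}, de Fernex--Ein--Musta\c t\u a
\cite{dFEM2} and Demailly--Pham \cite{DP}; see also \cite{NC} for a recent
approach to the last one through valuation ideals. The count of monomials
below a hyperplane comes from \cite{dFEM2}, and the joint use of
multiplicities in different codimensions comes from \cite{DP}. In those two
papers the weights are produced by degenerating to a monomial ideal. We
define them by derivations instead. This makes the degeneration
unnecessary, and it yields (ii). Cutting the self-intersection of the
system by auxiliary divisors is the strategy of \cite{Pu2}, where the
divisors come from the Taylor expansion of the equation of $X$ and require
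$X$ to be general. Producing auxiliary divisors by differentiation is a
familiar technique in the study of local positivity \cite{EKL}.

\medskip

Theorem~B is proved in Sections~\ref{s:val} and~\ref{s:weights}. In
Section~\ref{s:rig} we deduce Theorem~A from a bound on canonical
thresholds, Theorem~\ref{t:can}, whose proof occupies
Sections~\ref{s:prelim} and~\ref{s:proof}. The ground field is $\CC$,
points are closed, and $\NN=\{0,1,2,\dots\}$.

\section{Valuations and discrepancies}\label{s:val}

Let $X$ be a smooth variety of dimension $n$. A prime divisor \emph{over}
$X$ is a prime divisor $E$ on a smooth variety $X'$ with a proper
birational morphism $X'\to X$. Its image in $X$ is its \emph{center}, and
$E$ is \emph{exceptional} if the center has codimension at least two. The
\emph{discrepancy} $k_E$ is the coefficient of $E$ in $K_{X'/X}$. The order
of vanishing along $E$ is denoted by $\val_E$, with $\val_E(0)=\infty$.

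For a closed subscheme $B\subset X$, we write $\val_E(B)$ for the least
value of $\val_E$ on the ideal of $B$ at the generic point of the center.
If $B$ has codimension at least two, its \emph{canonical threshold} is
$$
\can(X,B):=\sup\{\,c\ge0\mid c\val_E(B)\le k_E
\text{ for all exceptional $E$}\,\}.
$$
The multiplicity of a function or divisor at a point $P$ is denoted by
$e_P$.

For the rest of this section we fix $E$ and a point $P$ of its center, and
set $v=\val_E$ and $R=\cO_{X,P}$. Thus $v$ is nonnegative on $R$ and zero
on units. Given a regular system of parameters $x_1,\dots,x_n$ of $R$, the
derivations $\partial_i=\partial/\partial x_i$ form a basis of the
$R$-module of vector fields regular at $P$.

\begin{lem}\label{l:jac}
For all nonzero $h_1,\dots,h_n\in R$,
$$
v(h_1)+\dots+v(h_n)-v\big(\det(\partial_jh_i)\big)\le k_E+1.
$$
\end{lem}

\begin{proof}
Near a general point of $E$, write $h_i=u_iy^{v(h_i)}$, where $y$ is an
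equation of $E$ and $u_i$ is a unit. Then
$dh_i/h_i=v(h_i)\,dy/y+du_i/u_i$. Since $dy\wedge dy=0$, the form
$$
\frac{dh_1}{h_1}\wedge\dots\wedge\frac{dh_n}{h_n}
=\frac{\det(\partial_jh_i)}{h_1\cdots h_n}\,dx_1\wedge\dots\wedge dx_n
$$
has order at least $-1$ along $E$. The order of
$dx_1\wedge\dots\wedge dx_n$ along $E$ is $k_E$.
\end{proof}

The next fact is well known. We prove it by differentiation, as one does
for Izumi-type estimates (cf.\ \cite{Li}).

\begin{prop}\label{p:izumi}
If $E$ is exceptional and its center is smooth at $P$, then
$v(h)\le k_E\,e_P(h)$ for every nonzero $h\in R$.
\end{prop}

\begin{proof}
Choose the parameters so that $x_1$ and $x_2$ vanish on the center. For
nonzero $g\in R$, apply Lemma~\ref{l:jac} to $x_1,\dots,x_n$ with $x_i$
replaced by $g$. This gives
$$
v(g)-v(\partial_ig)\le k_E+1-\sum_{j\ne i}v(x_j)\le k_E.
$$
So each $\partial_i$ lowers $v$ by at most $k_E$. Some partial derivative
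of $h$ of order $e_P(h)$ is a unit, and the claim follows.
\end{proof}

\section{Weights and intersection multiplicities}\label{s:weights}

In this section we prove Theorem~B. We keep the notation above and assume
that the center of $E$ is $P$, so that $v\ge1$ on $\fm$.

\begin{defi}
For a subring $A\subset R$ containing $x_i$, let
$$
\delta_i(A):=\sup\{\,v(h)-v(\partial_ih)\mid h\in A,\ \partial_ih\ne0\,\}
\in\ZZ\cup\{\infty\}.
$$
Permute the parameters so that $\delta_1(R)\ge\delta_i(R)$ for all $i$. Put
$R_1=R$, and $R_i=\CC[x_i,\dots,x_n]$ for $i\ge2$. The \emph{weights} of
$E$ with respect to these parameters are
$$
a_i:=\delta_i(R_i).
$$
\end{defi}

\begin{proof}[Proof of Theorem~B]
(i) Taking $h=x_i$ shows that $a_i\ge v(x_i)\ge1$. Now choose any
$h_i\in R_i$ with $\partial_ih_i\ne0$, for $i=1,\dots,n$. The matrix
$(\partial_jh_i)$ is triangular, because $\partial_jh_i=0$ for $j<i$. Hence
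Lemma~\ref{l:jac} reads
$$
\sum_{i=1}^n\big(v(h_i)-v(\partial_ih_i)\big)\le k_E+1.
$$
The $h_i$ can be chosen independently of each other, so the $a_i$ are
finite and their sum is at most $k_E+1$.

(ii) The inequality holds for each $\partial_i$, as $\delta_i(R)\le a_1$.
Therefore it holds for their $R$-linear combinations.

(iii) Let $S=\CC[x_{m+1},\dots,x_n]$ and $\ell=\dim R/\fq$, and consider
the vectors of positive integers
$$
a=(a_1,\dots,a_m),\qquad w=\big(v(h_1),\dots,v(h_m)\big).
$$
For $\alpha\in\NN^m$ write $x^\alpha=x_1^{\alpha_1}\cdots x_m^{\alpha_m}$
and $h^\alpha=h_1^{\alpha_1}\cdots h_m^{\alpha_m}$. For $t\in\ZZ$ let
$\fa_t=\{g\in R\mid v(g)\ge t\}$, and choose a vector subspace
$S_t\subset S$ with
$$
S=S_t\oplus(S\cap\fa_t).
$$
Then $S_t=0$ for $t\le0$. For $t\ge1$ we have
$\fm^t\subset\fa_t\subset\fm$, so $1\le\dim S_t\le t^n$. We claim that, for
every $t\ge1$,
\begin{equation}\label{e:count}
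\sum_{\alpha\in\NN^m}\dim S_{t-a\cdot\alpha}
\ \le\ \dim R/\fa_t\ \le\
\ell\sum_{\alpha\in\NN^m}\dim S_{t-w\cdot\alpha}.
\end{equation}

For the first inequality, let $g=\sum c_\alpha x^\alpha$, where the
$c_\alpha\in S_{t-a\cdot\alpha}$ are not all zero. Let $\beta$ be the
lexicographically largest exponent with $c_\beta\ne0$. Apply to $g$ the
operators $\partial_1^{\beta_1},\dots,\partial_m^{\beta_m}$, in this order.
The first one eliminates the variable $x_1$, the second then eliminates
$x_2$, and so on; the final result is $\beta_1!\cdots\beta_m!\,c_\beta$.
In this process $\partial_i$ is applied only to elements of $R_i$, on which
it lowers $v$ by at most $a_i$. Therefore
$$
v(g)\le a\cdot\beta+v(c_\beta)<t.
$$
So $\bigoplus_\alpha x^\alpha S_{t-a\cdot\alpha}$ injects into $R/\fa_t$.

For the second inequality, write $R=M\oplus\fq$, where $M$ is a vector
space of dimension $\ell$. Iterating the relation $R=M+\fq$ gives
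$$
R=\sum_\alpha h^\alpha SM+\fq^t,
$$
where a product of subspaces means the span of the products. Both $\fq^t$
and $h^\alpha(S\cap\fa_{t-w\cdot\alpha})M$ lie in $\fa_t$. Hence the spaces
$h^\alpha S_{t-w\cdot\alpha}M$ span $R/\fa_t$. This proves \eqref{e:count}.

For $0<s<1$, the series $\sigma(s)=\sum_t(\dim S_t)s^t$ converges to a
positive number. Multiplying \eqref{e:count} by $s^t$ and summing over $t$,
we get
$$
\frac{\sigma(s)}{\prod_{i=1}^m(1-s^{a_i})}
\le\frac{\ell\,\sigma(s)}{\prod_{i=1}^m(1-s^{w_i})}.
$$
Thus $\ell\ge\prod_{i=1}^m(1-s^{w_i})/(1-s^{a_i})$. Letting $s\to1$ gives
$\ell\ge\prod_{i=1}^m w_i/a_i$.
\end{proof}

\section{Birational rigidity}\label{s:rig}

A \emph{Mori fiber space} is a normal projective variety $X'$ with
$\QQ$-factorial terminal singularities, together with a morphism $X'\to Y$
with connected fibers onto a normal projective variety of smaller
dimension, such that the relative Picard number is one and $-K_{X'}$ is
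relatively ample.

\begin{defi}
A Fano manifold $X$ of Picard number one is \emph{birationally superrigid}
if all birational maps from $X$ to Mori fiber spaces are isomorphisms.
\end{defi}

For such an isomorphism the base $Y$ is necessarily a point, so the
fibration is preserved. The following criterion goes back to \cite{IM,Co1},
and the proof is the standard one. A nonempty linear system $\cH$ is
\emph{movable} if its base scheme $B(\cH)$ has codimension at least two.

\begin{prop}[Noether--Fano inequality]\label{p:NF}
Let $X$ be a Fano manifold with $\Pic X=\ZZ K_X$. Suppose that
$\can(X,B(\cH))\ge1/r$ for every $r\ge1$ and every movable linear system
$\cH\subset|-rK_X|$. Then $X$ is birationally superrigid.
\end{prop}

\begin{proof}
Let $\phi\colon X\dashrightarrow X'$ be a birational map to a Mori fiber
space $X'\to Y$. Resolve it by birational morphisms $p\colon W\to X$ and
$q\colon W\to X'$, with $W$ smooth and projective. If $\dim Y>0$, let $A$
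be the pullback to $X'$ of a very ample divisor on $Y$. Otherwise let $A$
be a very ample divisor on $X'$. The system $\cH=p_*q^*|A|$ is movable and
lies in $|-rK_X|$ for some $r\ge1$. We have
$$
K_W+\tfrac1rq^*A\ \sim_\QQ\
G:=\sum_E\big(k_E-\tfrac1r\val_E(B(\cH))\big)E,
$$
where $E$ runs over the $p$-exceptional prime divisors. By hypothesis $G$
is effective. Being $p$-exceptional, it is the only effective $\QQ$-divisor
in its $\QQ$-linear equivalence class.

If $\dim Y>0$, the effective divisor $q_*G\sim_\QQ K_{X'}+\frac1rA$ is
negative on all curves contracted by $X'\to Y$. This is impossible, since
these curves cover $X'$. So $Y$ is a point and $X'$ has Picard number one.

Next, $G\sim_\QQ q^*q_*G+K_{W/X'}$. Since $X'$ is terminal, $K_{W/X'}$ is
effective and its support contains every $q$-exceptional divisor. If $q_*G$
were nonzero, it would be ample and $G$ would be big. Hence $q_*G=0$ and
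$G=K_{W/X'}$, so every $q$-exceptional divisor is $p$-exceptional. Each of
$p$ and $q$ has exactly $\rho(W)-1$ exceptional prime divisors. Thus they
have the same ones, and $\phi$ is an isomorphism in codimension one. It
then identifies the anticanonical rings of $X$ and $X'$. As $-K_X$ and
$-K_{X'}$ are ample, $\phi$ is an isomorphism.
\end{proof}

The hypothesis of this criterion is supplied by the next theorem, which we
prove in Section~\ref{s:proof}.

\begin{thm}\label{t:can}
Let $V\subset\PP^{n+1}$ be a smooth hypersurface of degree $d\ge2$, with
$n\ge3$. For every $r\ge1$ and every movable linear system
$\cH\subset|\cO_V(r)|$,
$$
\can(V,B(\cH))\ge\frac1r\min\Big\{1,\frac{n+1}{d}\Big\}.
$$
\end{thm}

\begin{proof}[Proof of Theorem~A]
By adjunction and the Lefschetz theorem, $\cO_X(-K_X)\cong\cO_X(1)$
generates $\Pic X$. Theorem~\ref{t:can}, with $d=n+1=N$, shows that
Proposition~\ref{p:NF} applies to $X$.
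\end{proof}

\section{Preliminaries for the proof of Theorem~\ref{t:can}}\label{s:prelim}

We use B\'ezout's theorem in the following form
\cite[Proposition~7.1 and Section~12.3]{Fu}. If $P\in\Aff^{n+1}$ is an
isolated common zero of polynomials $f_0,\dots,f_n$, then
\begin{equation}\label{e:bezout}
\dim_\CC\cO_{\Aff^{n+1},P}/(f_0,\dots,f_n)\le\deg f_0\cdots\deg f_n.
\end{equation}

We also need the case of divisors in Pukhlikov's multiplicity bound
\cite[Proposition~5]{Pu3}. The proof, by a residual curve in a cone, is
his.

\begin{prop}\label{p:Puk}
Let $V\subset\PP^{n+1}$ be a smooth hypersurface of degree $d\ge2$, and let
$D\in|\cO_V(r)|$. Then the set $\{Q\in V\mid e_Q(D)>r\}$ is finite.
\end{prop}

\begin{proof}
The set is closed. Suppose that it contains an irreducible curve $C$. Let
$L$ be the pullback of $\cO(1)$ to the normalization $\widetilde C$, and
let $z=(z_0,\dots,z_{n+1})$ be the sections of $L$ given by the homogeneous
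coordinates. Let $F$ be the equation of $V$, with partial derivatives
$F_i$, and fix a point $Q_0\in C$. A general vector $o\in\CC^{n+2}$
satisfies $F(o)\ne0$ and has the following two properties.
\begin{enumerate}
\item[(a)] The section $\sum o_iF_i(z)$ of $L^{d-1}$ has $(d-1)\deg C$
distinct zeros, none of them over $Q_0$. This follows from Bertini's
theorem, since the $F_i$ have no common zero on $V$.
\item[(b)] The line through $Q_0$ and $[o]$ contains no point of
$D\smallsetminus\{Q_0\}$. Indeed, the lines joining $Q_0$ to such points
sweep out a set of dimension at most $n$.
\end{enumerate}

Let $\pi\colon T\to\widetilde C$ be the total space of $L$, and let $\tau$
be the tautological section of $\pi^*L$. Since $[o]\notin C$, the sections
$z+\tau o$ define a morphism $T\to\PP^{n+1}$, under which $\cO(1)$ pulls
back to $\pi^*L$. We have
$$
F(z+\tau o)=\tau\Phi,\qquad
\Phi=\sum o_iF_i(z)+\dots+F(o)\,\tau^{d-1}.
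$$
The divisor $\Gamma=\{\Phi=0\}\subset T$ is thus finite and flat of degree
$d-1$ over $\widetilde C$, and the morphism restricts to
$\psi\colon\Gamma\to V$.

By (a), the points of $\Gamma$ over $Q_0$ have $\tau\ne0$. By (b), they are
not mapped into $D$. Every component of $\Gamma$ contains such a point.
Therefore $\psi^*D$ is an effective Cartier divisor on the projective curve
$\Gamma$, of degree $r(d-1)\deg C$.

On the other hand, by (a), $\Gamma$ meets the zero section in $(d-1)\deg C$
distinct points, and these are mapped into $C$. At each of them the
equation of $\psi^*D$ lies in the $(r+1)$-st power of the maximal ideal, so
$\psi^*D$ has length at least $r+1$ there. Hence
$\deg\psi^*D\ge(r+1)(d-1)\deg C$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{t:can}}\label{s:proof}

Let $E$ be an exceptional prime divisor over $V$, and set $v=\val_E$ and
$\mu=v(B(\cH))/r$. We must show that
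\begin{equation}\label{e:goal}
k_E\ge\mu\,\min\Big\{1,\frac{n+1}d\Big\},
\end{equation}
so we may assume that $k_E<\mu$. Choose $D_1,D_2\in\cH$ without common
components, and note that $v(D_i)\ge r\mu$. By Proposition~\ref{p:Puk}, the
set
$$
\Sigma=\{Q\in V\mid e_Q(D_1)>r\}
$$
is finite.

\begin{step}
We attach weights to $E$. Since $v(D_1)>rk_E$, Proposition~\ref{p:izumi}
shows that every smooth point of the center of $E$ lies in $\Sigma$. The
center is therefore a point $P$.

Take an affine chart $\Aff^{n+1}$ with coordinates $y_1,\dots,y_{n+1}$
centered at $P$. Let $f$ be the equation of $U=V\cap\Aff^{n+1}$, and let
$g_1,g_2$ be polynomials of degree at most $r$ that cut out $D_1,D_2$ on
$U$. Let $x_1,\dots,x_n$ be general linear forms in the $y_j$. They are a
regular system of parameters of $\cO_{V,P}$, and any $n-2$ of them have
only finitely many common zeros on $D_1\cap D_2\cap U$. These properties do
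not depend on the order of the $x_i$.

Let $a_1,\dots,a_n$ be given by Theorem~B. Since $a_n\ge1$, part (i) gives
\begin{equation}\label{e:sum}
k_E\ge a_1+\dots+a_{n-1}.
\end{equation}
In particular $b:=\mu-a_1$ is positive, and
\begin{equation}\label{e:four}
\mu^2=(a_1+b)^2\ge4a_1b.
\end{equation}
\end{step}

\begin{step}
We differentiate $g_1$. The derivations
$$
\theta_{ij}=\frac{\partial f}{\partial y_i}\frac{\partial}{\partial y_j}
-\frac{\partial f}{\partial y_j}\frac{\partial}{\partial y_i}
$$
raise the degree of a polynomial by at most $d-2$. They annihilate $f$, so
they induce vector fields on $U$. Since $U$ is smooth, these vector fields
span its tangent space at every point.

Let $\Lambda$ be the vector space spanned by $g_1$ and all polynomials
obtained from it by applying a sequence of at most $r$ derivations of the
form $\theta_{ij}$. By Theorem~B(ii), every $h\in\Lambda$ satisfies
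\begin{equation}\label{e:polar}
v(h)\ge r\mu-ra_1=rb,\qquad \deg h\le r+r(d-2)\le rd.
\end{equation}
In particular, $h$ vanishes at $P$.

If a function has multiplicity $e\ge1$ at a point $Q\in U$, then its
leading form has a nonzero directional derivative, so some $\theta_{ij}$
takes it to a function of multiplicity $e-1$ at $Q$. Hence, if
$e_Q(g_1)\le r$, some element of $\Lambda$ does not vanish at $Q$. The
common zeros of $\Lambda$ on $U$ therefore lie in the finite set $\Sigma$.

The locus $\{g_1=g_2=x_n=0\}\subset U$ has dimension $n-3$. By what we have
just seen, $n-3$ general elements $h_3,\dots,h_{n-1}\in\Lambda$ cut it down
to a finite set. (For $n=3$ this list is empty.)
\end{step}

\begin{step}
We apply B\'ezout's theorem twice. The ideals
$$
(g_1,g_2,x_3,\dots,x_n)\qquad\text{and}\qquad
(g_1,g_2,h_3,\dots,h_{n-1},x_n)
$$
of $\cO_{V,P}=\cO_{\Aff^{n+1},P}/(f)$ are primary to the maximal ideal.
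Their colengths are bounded above by \eqref{e:bezout}, and below by
Theorem~B(iii) with $m=2$ and $m=n-1$ respectively. In view of
\eqref{e:polar}, we obtain
$$
d\,r^2\ge\frac{(r\mu)^2}{a_1a_2}
\qquad\text{and}\qquad
d\,r^2(rd)^{n-3}\ge\frac{(r\mu)^2(rb)^{n-3}}{a_1a_2\cdots a_{n-1}}.
$$
By \eqref{e:four}, these imply
$$
\frac{a_2}4\ge\frac bd
\qquad\text{and}\qquad
\frac{a_2}4\,a_3\cdots a_{n-1}\ge\Big(\frac bd\Big)^{n-2}.
$$
The last product has $n-2$ factors. By the inequality of arithmetic and
geometric means, their sum is at least $(n-2)b/d$. Thus
$$
a_2+\dots+a_{n-1}
=3\cdot\frac{a_2}4+\Big(\frac{a_2}4+a_3+\dots+a_{n-1}\Big)
\ge\frac{3b}d+\frac{(n-2)b}d=\frac{n+1}d\,b.
$$
Together with \eqref{e:sum}, this gives
$$
k_E\ge a_1+\frac{n+1}d\,b\ge(a_1+b)\min\Big\{1,\frac{n+1}d\Big\}.
$$
Since $a_1+b=\mu$, this is \eqref{e:goal}. Theorem~\ref{t:can} is proved,
and with it Theorem~A. \qed
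\end{step}

\begin{rmk}
For $d>n+1$, a stronger bound than that of Theorem~\ref{t:can} was stated
in \cite[Theorem~7.4]{dF1} and declared unproven in \cite{dF2}. We do not
recover that bound. Theorem~A needs only the case $d=n+1$.
\end{rmk}

\begin{thebibliography}{dFEM2}

\bibitem[Che]{Che}
I.~Cheltsov, \emph{On a smooth four-dimensional quintic},
Sb. Math. \textbf{191} (2000), 1399--1419.

\bibitem[Co1]{Co1}
A.~Corti, \emph{Factoring birational maps of threefolds after Sarkisov},
J. Algebraic Geom. \textbf{4} (1995), 223--254.

\bibitem[Co2]{Co2}
A.~Corti, \emph{Singularities of linear systems and $3$-fold birational
geometry}, in: Explicit birational geometry of $3$-folds, London Math. Soc.
Lecture Note Ser. \textbf{281}, Cambridge Univ. Press, 2000, 259--312.

\bibitem[dF1]{dF1}
T.~de Fernex, \emph{Birationally rigid hypersurfaces},
Invent. Math. \textbf{192} (2013), 533--566.

\bibitem[dF2]{dF2}
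T.~de Fernex, \emph{Erratum to: Birationally rigid hypersurfaces},
Invent. Math. \textbf{203} (2016), 675--680.

\bibitem[dF3]{dF3}
T.~de Fernex, \emph{Birational rigidity and K-stability of Fano
hypersurfaces with ordinary double points}, arXiv:2111.09911.

\bibitem[dFEM1]{dFEM1}
T.~de Fernex, L.~Ein and M.~Musta\c t\u a, \emph{Bounds for log canonical
thresholds with applications to birational rigidity},
Math. Res. Lett. \textbf{10} (2003), 219--236.

\bibitem[dFEM2]{dFEM2}
T.~de Fernex, L.~Ein and M.~Musta\c t\u a, \emph{Multiplicities and log
canonical threshold}, J. Algebraic Geom. \textbf{13} (2004), 603--615.

\bibitem[DP]{DP}
J.-P.~Demailly and H.~H.~Pham, \emph{A sharp lower bound for the log
canonical threshold}, Acta Math. \textbf{212} (2014), 1--9.

\bibitem[EKL]{EKL}
L.~Ein, O.~K\"uchle and R.~Lazarsfeld, \emph{Local positivity of ample line
bundles}, J. Differential Geom. \textbf{42} (1995), 193--219.

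\bibitem[Fu]{Fu}
W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem[IM]{IM}
V.~A.~Iskovskikh and Yu.~I.~Manin, \emph{Three-dimensional quartics and
counterexamples to the L\"uroth problem},
Mat. Sb. \textbf{86} (1971), 140--166.

\bibitem[Ko]{Ko}
J.~Koll\'ar, \emph{The rigidity theorem of
Fano--Segre--Iskovskikh--Manin--Pukhlikov--Corti--Cheltsov--de
Fernex--Ein--Musta\c t\u a--Zhuang}, in: Birational geometry of
hypersurfaces, Springer, 2019; arXiv:1807.00863.

\bibitem[Li]{Li}
C.~Li, \emph{Minimizing normalized volumes of valuations},
Math. Z. \textbf{289} (2018), 491--513.

\bibitem[NC]{NC}
\emph{A numerical characterization of monomial valuations via
Demailly--Pham's inequality}, preprint (2026), arXiv:2612.35295.

\bibitem[Pu1]{Pu1}
A.~V.~Pukhlikov, \emph{Birational isomorphisms of four-dimensional
quintics}, Invent. Math. \textbf{87} (1987), 303--329.

\bibitem[Pu2]{Pu2}
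A.~V.~Pukhlikov, \emph{Birational automorphisms of Fano hypersurfaces},
Invent. Math. \textbf{134} (1998), 401--426.

\bibitem[Pu3]{Pu3}
A.~V.~Pukhlikov, \emph{Birationally rigid Fano hypersurfaces},
Izv. Math. \textbf{66} (2002), 1243--1269.

\bibitem[Zh]{Zh}
Z.~Zhuang, \emph{Birational superrigidity and K-stability of Fano complete
intersections of index one} (with an appendix written jointly with
C.~Stibitz), Duke Math. J. \textbf{169} (2020), 2205--2229.

\end{thebibliography}

\end{document}
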